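\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spc}{\operatorname{sp}}

\title{Durfee symbols marked by a Young tableau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} A theorem of Ji expresses the number of $k$-marked Durfee symbols with prescribed ranks in terms of Dyson's rank. We extend it from symbols with two rows to symbols with $2r$ rows, whose markers form a semistandard tableau of an arbitrary shape $\nu$. The number of such symbols with prescribed ranks is expanded, with nonnegative terms, in the symplectic multiplicities of the unmarked symbols. The proof is an explicit bijection that preserves the multiplicity of every entry. For $r=1$ it refines Ji's identity from $k$ ranks to $2k$ statistics. We also extend Andrews' symmetry, partial fraction and moment identities to $2r$ rows, for both ordinary and odd Durfee symbols.

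\section{Introduction}

For a partition $\lambda$ we write $|\lambda|$ for the sum of its parts and $l(\lambda)$ for the number of its positive parts. Dyson's {\it rank} \cite{Dyson} is $\lambda_1-l(\lambda)$, and $N(m;n)$ counts the partitions of $n$ with rank $m$. We assume $n\geq1$ throughout, and put $(a;q)_D=\prod_{j=0}^{D-1}(1-aq^j)$.

A partition is determined by the side $D$ of its Durfee square, the columns $\alpha$ to the right of the square and the rows $\beta$ below it. The triple $(\alpha,\beta)_D$ is its {\it Durfee symbol}, and its rank is $l(\alpha)-l(\beta)$. In order to interpret the moments of the rank, Andrews \cite{Andrews} generalized these symbols as follows.

\begin{defi}[Andrews]\label{def-k}
A $k$-marked Durfee symbol with subscript $D\geq1$ is an array of partitions
\[
\eta=\begin{pmatrix}\alpha^k&\alpha^{k-1}&\cdots&\alpha^1\\ \beta^k&\beta^{k-1}&\cdots&\beta^1\end{pmatrix}_D
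\]
with the following properties.
\begin{itemize}
\item[{\rm(1)}] For $p<k$ the partition $\alpha^p$ is nonempty. Its largest part is denoted by $M_p$.
\item[{\rm(2)}] With $M_0=1$ and $M_k=D$, we have $M_0\leq M_1\leq\cdots\leq M_k$, and all parts of $\alpha^p$ and $\beta^p$ lie in $[M_{p-1},M_p]$.
\end{itemize}
It is a symbol of $n$ if $D^2$ plus the sum of its entries equals $n$.
\end{defi}

The pair $(\alpha^p,\beta^p)$ is the $p$th {\it vector} of $\eta$. For $p<k$ we call the first part of $\alpha^p$ the $p$th {\it marker}, and we call all other entries of $\eta$ {\it free}. The {\it rank} of a vector is the number of its free top entries minus the number of its bottom entries. Write $\cD_k(m_1,\ldots,m_k;n)$ for the number of $k$-marked Durfee symbols of $n$ whose vectors have ranks $m_1,\ldots,m_k$. The main theorem of Ji \cite{Ji}, proved by bijections, is the following.

\begin{thm}[Ji]\label{ji}
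For $k\geq2$,
\begin{equation}\label{ji-e}
\cD_k(m_1,\ldots,m_k;n)=\sum_{j\geq0}\binom{j+k-2}{k-2}N\Bigl(\sum_{p=1}^k|m_p|+2j+k-1;n\Bigr).
\end{equation}
\end{thm}

Ji deduced Andrews' identities for $k$-marked symbols from \eqref{ji-e}. Other combinatorial treatments are due to Boulet and Kur\c{s}ung\"oz \cite{BK} and to Kur\c{s}ung\"oz \cite{Kur}. Chen, Ji and Shen applied \eqref{ji-e} to positive rank moments \cite{CJS1} and found its analogue for the crank \cite{CJS2}. Bringmann, Lovejoy and Osburn \cite{BLO} added two parameters to the symbols. All these works concern arrays with two rows. Recently Alfes, Ono and Swaminathan \cite{AOS} introduced {\it uncoupled $r$-Dyson symbols}, which have $2r$ rows and no markers, and whose generating function is
\[
\sum_{D\geq0}\frac{q^{D^2}}{\prod_{i=1}^r(x_iq;q)_D(q/x_i;q)_D}.
\]

Our aim is to prove Ji's theorem for any even number of rows. The next definition contains both Andrews' symbols and the uncoupled ones. Let $\cP_r$ be the set of partitions with at most $r$ parts, written as $r$-tuples. For $\nu\in\cP_r$ put
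\[
e_i(\nu)=\nu_i+r+1-i\quad(1\leq i\leq r),\qquad L=e_1(\nu)=\nu_1+r.
\]

\begin{defi}\label{def-nu}
Let $\nu\in\cP_r$. A $\nu$-marked Durfee symbol with subscript $D$ is an $r$-tuple $\eta=(\eta^1,\ldots,\eta^r)$ such that
\begin{itemize}
\item[{\rm(1)}] $\eta^i$ is a $(\nu_i+1)$-marked Durfee symbol with subscript $D$;
\item[{\rm(2)}] if $M_{i,p}$ is the $p$th marker of $\eta^i$, then $M_{i,p}<M_{i+1,p}$ for $i<r$ and $1\leq p\leq\nu_{i+1}$. In other words, $(M_{i,p})$ is a semistandard tableau of shape $\nu$.
\end{itemize}
The $p$th vector of $\eta^i$ has {\em level} $p+r-i$. For $1\leq s\leq L$, the $s$th {\em rank} of $\eta$ is the sum of the ranks of the vectors of level $s$. The {\em content} of $\eta$ is $\mu=(\mu_1,\ldots,\mu_D)$, where $\mu_j$ counts the entries equal to $j$, markers included. We call $\eta$ a symbol of $n=D^2+\sum_j j\mu_j$.
\end{defi}

For instance, with markers in boldface and each entry indexed by the number of its vector,
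\[
\eta^1=\begin{pmatrix}3_3&\mathbf{2}_2&1_2&\mathbf{1}_1\\ &2_2&&1_1\end{pmatrix}_3,\qquad
\eta^2=\begin{pmatrix}3_2&2_2&\mathbf{2}_1&1_1\\ &&2_1&\end{pmatrix}_3
\]
form a $(2,1)$-marked symbol of $29$ with ranks $(0,1,0,1)$ and content $(4,5,2)$.

For $\m\in\Z^L$ let $\cD_\nu(\m;n)$ be the number of $\nu$-marked symbols of $n$ with ranks $\m$. For $r=1$ and $\nu=(k-1)$ this is $\cD_k(\m;n)$. For $\nu=0\in\cP_r$ it counts uncoupled $r$-Dyson symbols, and we denote it by $N_r(\m;n)$. Thus $N_1=N$.

The binomial coefficients in \eqref{ji-e} will be replaced by numbers of tableaux. Take the ordered alphabet
\[
\cdots<3^+<3^-<2^+<2^-<1^+<1^-,
\]
and say that $s^+$ and $s^-$ have {\it level} $s$. For $\lambda,\nu\in\cP_r$, let $\Tab(\lambda/\nu)$ be the set of semistandard tableaux of shape $\lambda/\nu$ in this alphabet such that the letters in row $i$ have level at most $e_i(\nu)$. This set is empty unless $\nu\subseteq\lambda$. The weight $\wt(T)$ is the vector whose $s$th coordinate is the number of letters $s^+$ in $T$ minus the number of letters $s^-$. Let $K_{\lambda/\nu}(\m)$ count the $T\in\Tab(\lambda/\nu)$ of weight $\m$.

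Finally, let $W_r$ be the group of signed permutations of the coordinates of $\Z^r$, let $\delta=(r,r-1,\ldots,1)$, and set
\begin{equation}\label{c-def}
c_\lambda(n)=\sum_{w\in W_r}\det(w)\,N_r(\lambda+\delta-w\delta;n).
\end{equation}
For $r=1$ this reads $c_{(d)}(n)=N(d;n)-N(d+2;n)$. Our main result is the following.

\begin{thm}\label{main}
For all $r\geq1$, $\nu\in\cP_r$ and $\m\in\Z^L$,
\begin{equation}\label{main-e}
\cD_\nu(\m;n)=\sum_{\lambda\in\cP_r}K_{\lambda/\nu}(\m)\,c_\lambda(n),
\end{equation}
and every $c_\lambda(n)$ is nonnegative. Both assertions remain true if only the symbols of one fixed content are counted in \eqref{c-def} and \eqref{main-e}.
\end{thm}

Theorem \ref{ji} is the case $r=1$, after a summation by parts. In this case our bijection also gives a finer statement. In each vector of a $k$-marked symbol, go through the bottom entries in decreasing order, and match each one, if possible, with a strictly larger free top entry that is not yet matched. The numbers of entries left unmatched do not depend on the choices made.

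\begin{thm}\label{refine}
Let $u_1,\ldots,u_k,t_1,\ldots,t_k\geq0$, and put $d=k-1+\sum_p(u_p+t_p)$. The number of $k$-marked Durfee symbols of $n$ whose $p$th vector has $u_p$ unmatched free top entries and $t_p$ unmatched bottom entries, for every $p$, is
\[
N(d;n)-N(d+2;n).
\]
\end{thm}

The matching is Ji's idea: for $p<k$, the unmatched bottom entries are her balanced parts. Her bijections also preserve the content, and they keep track of the $k$ ranks and of $k-1$ balanced numbers. Theorem \ref{refine} supplies the one remaining statistic. The inequality $N(d;n)\geq N(d+2;n)$ visible in it is known \cite{CM}.

At the other extreme, for $\nu=0$, Theorem \ref{main} amounts to the symplectic RSK correspondence of Berele \cite{Berele} and Sundaram \cite{Sundaram}, in the form given by Kobayashi and Matsumura \cite{KM}. To our knowledge, all cases with $r\geq2$ and $\nu\neq0$ are new. In these cases vectors of different components can share a level, so we cannot treat one vector at a time. We use instead a local rule in the style of Fomin \cite{Fomin}, whose two possible outcomes determine the positions of the markers. Local rules for Berele's insertion of words were given by Roby and Terada \cite{RT}.

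Section 2 constructs the bijection and proves Theorems \ref{main} and \ref{refine}. Section 3 extends three identities of Andrews to $2r$ rows, and Section 4 treats odd symbols.

\section{$\nu$-marked Durfee symbols and oscillating tableaux}

A {\it signature} is a weakly decreasing $r$-tuple of integers, possibly negative, and $|\alpha|$ is the sum of its coordinates. We write $\alpha\prec\beta$, or $\beta\succ\alpha$, if
\[
\beta_1\geq\alpha_1\geq\beta_2\geq\alpha_2\geq\cdots\geq\beta_r\geq\alpha_r.
\]
For partitions this says that $\beta/\alpha$ is a horizontal strip. An {\it oscillating tableau} of shape $\lambda$ and content $\mu=(\mu_1,\ldots,\mu_D)$ is a sequence
\[
O:\quad 0=\lambda^0\succ\theta^1\prec\lambda^1\succ\theta^2\prec\cdots\succ\theta^D\prec\lambda^D=\lambda
\]
in $\cP_r$ with $|\lambda^{j-1}|+|\lambda^j|-2|\theta^j|=\mu_j$ for all $j$. These are the semistandard oscillating tableaux of Lee \cite{Lee}, in the variant used in \cite{KM}. This section is devoted to the following bijection.

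\begin{thm}\label{bij}
Fix $\nu\in\cP_r$ and $\mu$. There is a bijection $\Phi$ from the set of pairs $(O,T)$, where $O$ is an oscillating tableau of content $\mu$ and of some shape $\lambda\in\cP_r$ and $T\in\Tab(\lambda/\nu)$, onto the set of $\nu$-marked Durfee symbols of content $\mu$. The vector of ranks of $\Phi(O,T)$ is $\wt(T)$.
\end{thm}

We first cut a symbol into layers, one for each value of the entries. For $\nu'\prec\nu$ in $\cP_r$, let
\[
I(\nu',\nu)=\bigcup_{i=1}^r\,[e_i(\nu'),e_i(\nu)].
\]
These intervals of integers are disjoint, since $\nu_{i+1}\leq\nu'_i$. A {\it layer} of type $(\nu',\nu)$ is a sequence $C=(a_s,b_s)_{s\geq1}$ of pairs of nonnegative integers with $a_s=b_s=0$ for $s\notin I(\nu',\nu)$. We put
\[
|C|=|\nu|-|\nu'|+\sum_s(a_s+b_s),\qquad \wt(C)=(a_s-b_s)_{s\geq1}.
\]
Weights are padded with zeros when necessary.

\begin{pro}\label{layers}
The $\nu$-marked symbols with subscript $D$ are in bijection with the chains $0=\nu^0\prec\nu^1\prec\cdots\prec\nu^D=\nu$ equipped with a layer $C^j$ of type $(\nu^{j-1},\nu^j)$ for each $j$. The content is $(|C^1|,\ldots,|C^D|)$, and the vector of ranks is $\sum_j\wt(C^j)$.
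\end{pro}

\pf Let $\nu^j$ be the shape formed by the markers that are at most $j$. This identifies the tableaux of markers with the chains. Put $M_{i,0}=1$ and $M_{i,\nu_i+1}=D$. Once the markers are fixed, the two rows of the $p$th vector of $\eta^i$ may contain any numbers of free entries $j$ if $M_{i,p-1}\leq j\leq M_{i,p}$, and none otherwise. This condition is equivalent to $\nu^{j-1}_i+1\leq p\leq\nu^j_i+1$, that is, to
\[
e_i(\nu^{j-1})\leq p+r-i\leq e_i(\nu^j).
\]
Hence exactly one vector of level $s$ admits free entries $j$ if $s\in I(\nu^{j-1},\nu^j)$, and none does otherwise. Let the $s$th pair of $C^j$ record the numbers of free entries $j$ in the top and bottom rows of that vector. The statements on content and ranks follow from the definitions.\qed

We need two standard reflections. The first is the piecewise linear local rule of the RSK correspondence (see \cite{Fomin,Pak}), with its free integer stored in the last coordinate. The second is the Bender--Knuth involution \cite{BenderKnuth}.

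\begin{lem}\label{toggle}
Let $\alpha,\gamma$ be signatures of length $r\geq1$.
\begin{itemize}
\item[{\rm(1)}] Reading indices modulo $r$, define $\beta^*=F_{\alpha,\gamma}(\beta)$ by
\[
\beta^*_i=\min(\alpha_i,\gamma_i)+\max(\alpha_{i+1},\gamma_{i+1})-\beta_{i+1}.
\]
This is a bijection from the signatures $\beta$ with $\alpha\prec\beta\succ\gamma$ onto the signatures $\beta^*$ with $\alpha\succ\beta^*\prec\gamma$.
\item[{\rm(2)}] With $\alpha_0=+\infty$ and $\gamma_{r+1}=-\infty$, put $f_i=\max(\alpha_i,\gamma_{i+1})$ and $g_i=\min(\alpha_{i-1},\gamma_i)$. Define $\beta^*=G_{\alpha,\gamma}(\beta)$ by $\beta^*_i=f_i+g_i-\beta_i$. This is an involution on the signatures $\beta$ with $\alpha\prec\beta\prec\gamma$.
\end{itemize}
In both cases $|\beta|+|\beta^*|=|\alpha|+|\gamma|$.
\end{lem}

\pf In (1), for $i<r$ the coordinates $\beta_{i+1}$ and $\beta^*_i$ range over the same interval $[\max(\alpha_{i+1},\gamma_{i+1}),\min(\alpha_i,\gamma_i)]$, which the map reflects. The remaining conditions are $\beta_1\geq\max(\alpha_1,\gamma_1)$ and $\beta^*_r\leq\min(\alpha_r,\gamma_r)$, and they correspond to each other. In (2) the conditions are $f_i\leq\beta_i\leq g_i$ for all $i$. The last assertion follows from $\min(x,y)+\max(x,y)=x+y$.\qed

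The key step is the next local rule. For $\rho,\kappa\in\cP_r$ with $r\geq1$, let $X(\rho,\kappa)$ be the set of $(\pi,\lambda,\theta)\in\cP_r^3$ with
\[
\rho\prec\pi\prec\lambda\succ\theta\prec\kappa.
\]
Let $Y(\rho,\kappa)$ be the set of $(\tau,\sigma,\omega,a,b)\in\cP_r^3\times\Z_{\geq0}^2$ with
\[
\rho\succ\tau\prec\sigma\prec\omega\prec\kappa
\]
that satisfy one of the two mutually exclusive conditions
\[
\text{(I)}\ \ \tau_r\geq1\text{ and }a=b=0,\qquad\qquad\text{(II)}\ \ \sigma_r=0.
\]

\begin{lem}\label{local}
There is a bijection $\psi:X(\rho,\kappa)\to Y(\rho,\kappa)$ such that
\begin{align}
|\kappa|+|\lambda|-2|\theta|&=|\rho|+|\sigma|-2|\tau|+a+b,\label{loc1}\\
2|\pi|-|\rho|-|\lambda|&=2|\omega|-|\sigma|-|\kappa|+a-b.\label{loc2}
\end{align}
\end{lem}

\pf Denote the left sides of \eqref{loc1} and \eqref{loc2} by $A$ and $B$. Let $Z$ be the set of triples of signatures $(\zeta,\xi,\theta)$ with
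\[
\rho\succ\zeta\prec\xi\prec\theta\prec\kappa,\qquad\theta_r\geq0.
\]
In such a triple $\xi_i\geq\zeta_i\geq\rho_{i+1}\geq0$ for $i<r$, so only $\zeta_r$ and $\xi_r$ can be negative. Let $\zeta^+$ and $\xi^+$ be the partitions obtained by replacing a negative last coordinate with $0$. The map $\psi$ is a composite of three bijections.

{\bf Step 1.} Put $\xi=F_{\pi,\theta}(\lambda)$, so that $\pi\succ\xi\prec\theta$. Then put $\zeta=F_{\rho,\xi}(\pi)$, so that $\rho\succ\zeta\prec\xi$. Signatures $\pi,\lambda$ with $\rho\prec\pi\prec\lambda$ are automatically partitions. Hence, by Lemma \ref{toggle}(1), the map $(\pi,\lambda,\theta)\mapsto(\zeta,\xi,\theta)$ is a bijection from $X(\rho,\kappa)$ onto $Z$. Since $|\lambda|-|\theta|=|\pi|-|\xi|=|\rho|-|\zeta|$, we have
\[
A=|\rho|-|\zeta|+|\kappa|-|\theta|,\qquad B=2|\xi|-|\zeta|-|\theta|.
\]

{\bf Step 2.} For fixed $\zeta$ and $\xi$, the conditions on $\theta$ say exactly that $\xi^+\prec\theta\prec\kappa$. So replacing $\theta$ by $\omega=G_{\xi^+,\kappa}(\theta)$ is an involution of $Z$. With $\epsilon=-\min(\xi_r,0)$ we have $|\theta|=|\xi|+\epsilon+|\kappa|-|\omega|$, and therefore
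\begin{equation}\label{AB}
A=|\rho|-(|\zeta|+\epsilon)+|\omega|-|\xi|,\qquad B=|\xi|-(|\zeta|+\epsilon)+|\omega|-|\kappa|.
\end{equation}

{\bf Step 3.} Given $(\zeta,\xi,\omega)\in Z$, put $\tau=\zeta^+$. If $\zeta_r\geq1$, put $\sigma=G_{\tau,\omega}(\xi)$ and $a=b=0$. This maps the triples with $\zeta_r\geq1$ bijectively onto the elements of $Y(\rho,\kappa)$ of type (I).

For the triples with $\zeta_r\leq0$, fix partitions $\tau\prec\rho$ and $\omega\prec\kappa$ with $\tau_r=0$. Let $f_i,g_i$ be the bounds of Lemma \ref{toggle}(2) for the pair $(\tau,\omega)$. The triples $(\zeta,\xi,\omega)\in Z$ with $\zeta^+=\tau$ are described by
\[
f_i\leq\xi_i\leq g_i\quad(i<r),\qquad \xi_r\leq g_r,\qquad\zeta_r\leq\min(\xi_r,0).
\]
Since $f_r=0\leq g_r$, the elements of type (II) with these $\tau$ and $\omega$ are described by $f_i\leq\sigma_i\leq g_i$ for $i<r$, $\sigma_r=0$ and $a,b\geq0$. A bijection between the two sets is given by
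\[
\sigma_i=f_i+g_i-\xi_i\quad(i<r),\qquad b=g_r-\xi_r,\qquad a=\min(\xi_r,0)-\zeta_r.
\]
Every element of type (II) has $\tau_r=0$, so we have a bijection from $Z$ onto $Y(\rho,\kappa)$.

In both cases of Step 3,
\[
|\zeta|+\epsilon=|\tau|-a,\qquad|\xi|=|\tau|+|\omega|-|\sigma|-b.
\]
Substituting in \eqref{AB} gives \eqref{loc1} and \eqref{loc2}.\qed

As an example, take $\rho=(3,1)$, $\kappa=(4,2)$, $\pi=(4,2)$, $\lambda=(6,3)$ and $\theta=(3,1)$. Step 1 gives $\xi=(2,-1)$ and $\zeta=(1,-2)$. Step 2 gives $\omega=(3,1)$. Step 3 gives $\tau=(1,0)$, $\sigma=(2,0)$, $a=1$ and $b=2$. Both sides of \eqref{loc1} equal $7$, and both sides of \eqref{loc2} equal $-1$.

We now apply $\psi$ once at each level to extract a layer from a tableau. For $\nu,\kappa\in\cP_r$ define
\begin{align*}
\cA_r(\nu,\kappa)&=\{(\theta,\lambda,T):\ \kappa\succ\theta\prec\lambda,\ T\in\Tab(\lambda/\nu)\},\\
\cB_r(\nu,\kappa)&=\{(\nu',T',C):\ \nu'\prec\nu,\ T'\in\Tab(\kappa/\nu'),\ C\text{ a layer of type }(\nu',\nu)\},
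\end{align*}
where $\theta,\lambda,\nu'$ range over $\cP_r$.

\begin{thm}\label{insert}
There is a bijection $\Psi:\cA_r(\nu,\kappa)\to\cB_r(\nu,\kappa)$ such that
\begin{equation}\label{ins-e}
|\kappa|+|\lambda|-2|\theta|=|C|,\qquad\wt(T)=\wt(T')+\wt(C).
\end{equation}
\end{thm}

\pf We use induction on $r+|\nu|$, for all $\kappa$ at once. For $r=0$ each set consists of one empty object. Let $r\geq1$. For $\sigma\in\cP_r$, let $\cA^\circ(\sigma)$ be the subset of $\cA_r(\nu,\sigma)$ in which the tableau has no letter of level $1$. Let $\cB^\circ(\sigma)$ be the subset of $\cB_r(\nu,\sigma)$ in which the tableau has no letter of level $1$ and the layer has $a_1=b_1=0$.

{\bf Removing level $1$ from $\cA_r(\nu,\kappa)$.} The letters $1^+$ and $1^-$ are the two largest, and they are allowed in every row. So $T\in\Tab(\lambda/\nu)$ is the same as a chain $\rho\prec\pi\prec\lambda$ together with a tableau $T^\circ\in\Tab(\rho/\nu)$ having no letter of level $1$. Here $1^+$ fills $\pi/\rho$ and $1^-$ fills $\lambda/\pi$. Apply $\psi$ to $(\pi,\lambda,\theta)\in X(\rho,\kappa)$. This identifies $\cA_r(\nu,\kappa)$ with the set of data
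\begin{equation}\label{dataA}
\sigma\prec\omega\prec\kappa,\qquad a,b\geq0,\qquad(\tau,\rho,T^\circ)\in\cA^\circ(\sigma),
\end{equation}
subject to the requirement that $\tau_r\geq1$ and $a=b=0$ whenever $\sigma_r\geq1$.

{\bf Removing level $1$ from $\cB_r(\nu,\kappa)$.} In the same way, split $T'$ into a chain $\sigma\prec\omega\prec\kappa$ and a tableau $T'^\circ\in\Tab(\sigma/\nu')$. Split $C$ into $(a,b)=(a_1,b_1)$ and the layer $C^\circ$ obtained by setting this pair to zero. We have
\[
1\in I(\nu',\nu)\iff\nu'_r=0\iff\sigma_r=0.
\]
For the second equivalence, note that $\nu'\subseteq\sigma$, and that $\nu'_r=0$ allows only letters of level $1$ in row $r$. Thus $\cB_r(\nu,\kappa)$ is identified with the set of data
\begin{equation}\label{dataB}
\sigma\prec\omega\prec\kappa,\qquad a,b\geq0,\qquad(\nu',T'^\circ,C^\circ)\in\cB^\circ(\sigma),
\end{equation}
subject to the requirement that $a=b=0$ whenever $\sigma_r\geq1$.

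{\bf The inductive step.} Let $\cA^*(\sigma)=\cA^\circ(\sigma)$ if $\sigma_r=0$. If $\sigma_r\geq1$, let $\cA^*(\sigma)$ consist of the elements of $\cA^\circ(\sigma)$ with $\tau_r\geq1$. It suffices to find, for each $\sigma$, a bijection $\cA^*(\sigma)\to\cB^\circ(\sigma)$ with
\begin{equation}\label{ins-circ}
|\rho|+|\sigma|-2|\tau|=|C^\circ|,\qquad\wt(T^\circ)=\wt(T'^\circ)+\wt(C^\circ).
\end{equation}
Indeed, keeping $\sigma,\omega,a,b$ fixed then matches \eqref{dataA} with \eqref{dataB}. The first equation of \eqref{ins-e} follows from \eqref{loc1} and \eqref{ins-circ}. The second is \eqref{loc2} at level $1$ and \eqref{ins-circ} at the other levels.

For $\gamma\in\cP_r$ write $\gamma^\flat_i=\max(\gamma_i-1,0)$. There are three cases.

{\it Case 1: $\nu_r=0$.} Row $r$ of $T^\circ$ is empty, so $\rho_r=\tau_r=0$. Also $\nu'_r=0$. If $\sigma_r\geq1$, both sets are therefore empty. If $\sigma_r=0$, delete the last coordinate of every partition and lower every level by $1$. The numbers $e_i$ with $i<r$ drop by $1$, and the $r$th interval of $I(\nu',\nu)$, which is $\{1\}$, disappears. The two sets become $\cA_{r-1}$ and $\cB_{r-1}$ for the truncations of $\nu$ and $\sigma$, and the induction hypothesis applies.

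{\it Case 2: $\nu_r\geq1$ and $\sigma_r\geq1$.} Each of $\nu,\rho,\tau,\sigma,\nu'$ has $r$ positive parts. Apply $\flat$ to all of them, move the tableaux one column to the left, and lower every level by $1$. All the numbers $e_i$ drop by $1$, while $|\rho|+|\sigma|-2|\tau|$ and $|C^\circ|$ do not change. The two sets become $\cA_r(\nu^\flat,\sigma^\flat)$ and $\cB_r(\nu^\flat,\sigma^\flat)$, and the induction hypothesis applies.

{\it Case 3: $\nu_r\geq1$ and $\sigma_r=0$.} Now $\nu$ and $\rho$ have $r$ positive parts, and $\tau_r=\nu'_r=0$. For $r\geq2$ we have $\sigma_{r-1}\geq\tau_{r-1}\geq\rho_r\geq1$ on $\cA^*(\sigma)$, and $\sigma_{r-1}\geq\nu'_{r-1}\geq\nu_r\geq1$ on $\cB^\circ(\sigma)$. So both sets are empty unless $\sigma$ has exactly $r-1$ positive parts, and in that case so do $\tau$ and $\nu'$.

Perform the same operation as in Case 2. Row $r$ of $T'^\circ$ is empty, and the bounds on the levels in all other rows of the two tableaux drop by $1$. The first $r-1$ intervals of $I(\nu',\nu)$ move down by $1$. The last one, with level $1$ removed, becomes
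\[
[1,e_r(\nu)-1]=[e_r(\nu'^\flat),e_r(\nu^\flat)].
\]
So the two sets are mapped into $\cA_r(\nu^\flat,\sigma^\flat)$ and $\cB_r(\nu^\flat,\sigma^\flat)$. Both maps are bijections: every partition contained in $\sigma^\flat$ has last coordinate $0$, and the inverses restore a first column of height $r$ to $\rho^\flat$ and of height $r-1$ to $\tau^\flat$ and $\nu'^\flat$. The quantity $|\rho|+|\sigma|-2|\tau|$ drops by $r+(r-1)-2(r-1)=1$, and $|C^\circ|$ drops by $r-(r-1)=1$. Hence the induction hypothesis again gives \eqref{ins-circ}.\qed

\noindent{\it Proof of Theorem \ref{bij}.} {\bf The map $\Phi$.} Given $(O,T)$, put $\nu^D=\nu$ and $T^D=T$. For $j=D,\ldots,1$, the triple $(\theta^j,\lambda^j,T^j)$ lies in $\cA_r(\nu^j,\lambda^{j-1})$, and we set
\[
(\nu^{j-1},T^{j-1},C^j)=\Psi(\theta^j,\lambda^j,T^j).
\]
At the end $\nu^0\subseteq\lambda^0=0$, so $\nu^0=0$ and $T^0$ is empty. By Proposition \ref{layers}, the chain $(\nu^j)$ and the layers $C^j$ define a $\nu$-marked symbol. By \eqref{ins-e}, its content is $\mu$ and its vector of ranks is $\sum_j\wt(C^j)=\wt(T)$.

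{\bf The inverse map.} Given a symbol, form its chain and its layers, and start from $\lambda^0=0$ and the empty tableau $T^0$. For $j=1,\ldots,D$, apply $\Psi^{-1}$ to $(\nu^{j-1},T^{j-1},C^j)\in\cB_r(\nu^j,\lambda^{j-1})$ to obtain $(\theta^j,\lambda^j,T^j)$. The two procedures undo each other step by step.\qed

To illustrate $\Phi$, take $\nu=(1,1)$, $\mu=(2,2)$ and ranks $(0,0,0)$. The markers are $M_{1,1}=1$ and $M_{2,1}=2$. The free entries are a $1$ and a $2$ at the same level, one in a top row and one in a bottom row. This gives six symbols. All have $\lambda^1=(2,0)$, and the rest of $(O,T)$ is as follows.
\[
\begin{array}{c|c|c|c|l}
\text{level}&\text{row of the free }1&\theta^2&\lambda&\quad T\\ \hline
3&\text{top}&(1,0)&(1,1)&\text{empty}\\
3&\text{bottom}&(2,0)&(3,1)&\text{row }3^+3^-\\
2&\text{top}&(2,0)&(3,1)&\text{row }2^+2^-\\
2&\text{bottom}&(2,0)&(2,2)&\text{column }2^+2^-\\
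1&\text{top}&(2,0)&(3,1)&\text{row }1^+1^-\\
1&\text{bottom}&(2,0)&(2,2)&\text{column }1^+1^-
\end{array}
\]

It remains to count the oscillating tableaux. If $s^+$ and $s^-$ are renamed $r+1-s$ and $\overline{r+1-s}$, then $\Tab(\lambda/0)$ becomes the set of King's symplectic tableaux of shape $\lambda$. King \cite{King} showed that their generating function is the irreducible character $\spc_\lambda$ of $\mathrm{Sp}(2r)$, which is symmetric in its variables. With Weyl's formula \cite[\S24.2]{FH} this reads
\begin{equation}\label{king}
\sum_{T\in\Tab(\lambda/0)}x^{\wt(T)}=\spc_\lambda(x_1,\ldots,x_r)=\frac{J_{\lambda+\delta}}{J_\delta},
\end{equation}
where $J_\gamma=\sum_{w\in W_r}\det(w)x^{w\gamma}=\det(x_j^{\gamma_i}-x_j^{-\gamma_i})$.

\medskip
\noindent{\it Proof of Theorem \ref{main}.} Let $\cD^\mu_\nu(\m)$ and $N_r^\mu(\m)$ count the symbols of content $\mu$ with ranks $\m$. Let $c_\lambda^\mu$ be the number of oscillating tableaux of shape $\lambda$ and content $\mu$; it vanishes if $|\lambda|>\sum_j\mu_j$. Theorem \ref{bij} gives
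\begin{equation}\label{main-mu}
\cD_\nu^\mu(\m)=\sum_\lambda K_{\lambda/\nu}(\m)\,c^\mu_\lambda.
\end{equation}
For $\nu=0$, this and \eqref{king} give $J_\delta\sum_\m N_r^\mu(\m)x^\m=\sum_\lambda c_\lambda^\mu J_{\lambda+\delta}$. Taking the coefficient of $x^{\lambda+\delta}$, we get
\begin{equation}\label{c-mu}
c_\lambda^\mu=\sum_{w\in W_r}\det(w)\,N_r^\mu(\lambda+\delta-w\delta).
\end{equation}
This proves the theorem for a fixed content. To obtain \eqref{main-e}, sum over all $D$ and $\mu$ with $D^2+\sum_jj\mu_j=n$.\qed

\noindent{\it Proof of Theorem \ref{refine}.} Let $r=1$ and $\nu=(k-1)$, so that the $p$th vector has level $p$. In one application of $\Psi$, each level $p$ is handled by one application of $\psi$, in which $(a,b)$ is the $p$th pair of the layer. The numbers of letters $p^+$ and $p^-$ in $T$ are $u=\pi-\rho=\xi-\zeta$ and $t=\lambda-\pi=\theta-\xi$. Those in $T'$ are $u'=\omega-\sigma$ and $t'=\kappa-\omega$.

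In type (I) we have $\omega=\xi+\kappa-\theta$ and $\sigma=\zeta+\omega-\xi$, so $(u,t)=(u',t')$. In type (II) we have $\xi=u'-b$, $\zeta=\min(\xi,0)-a$ and $\theta=\max(\xi,0)+t'$. In both types, therefore,
\[
u=a+\max(u'-b,0),\qquad t=t'+\max(b-u',0).
\]
The map $\Phi^{-1}$ inserts the values in increasing order. So the final tableau records, for each vector, the numbers of unmatched free top entries and unmatched bottom entries for the {\it mirror} matching, in which the bottom entries are read in increasing order and are matched with strictly smaller free top entries.

A tableau with one row is determined by these numbers, and then $\lambda=(d)$. By Theorem \ref{bij} and \eqref{c-mu}, the number of symbols of content $\mu$ with prescribed mirror statistics is $N_1^\mu(d)-N_1^\mu(d+2)$.

Now replace the markers $M_p$ by $D+1-M_{k-p}$, and turn each free entry $j$ of the $p$th vector into a free entry $D+1-j$ in the same row of the $(k+1-p)$th vector. This involution exchanges the two matchings, reverses the order of the vectors and reverses $\mu$. Its case $k=1$ shows that $N_1^\mu$ does not change when $\mu$ is reversed. Hence the same count holds for the original matching, and it remains to sum over $\mu$.\qed

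To recover Theorem \ref{ji}, fix the ranks $m_p=u_p-t_p$ and put $d_0=k-1+\sum_p|m_p|$. Then $d=d_0+2j$ with $j=\sum_p\min(u_p,t_p)$, so
\[
\cD_k(m_1,\ldots,m_k;n)=\sum_{j\geq0}\binom{j+k-1}{k-1}\bigl(N(d_0+2j;n)-N(d_0+2j+2;n)\bigr).
\]
This is \eqref{main-e} for $r=1$, and summation by parts turns it into \eqref{ji-e}.

\section{Andrews' identities for $\nu$-marked Durfee symbols}

Define
\[
R_\nu(x_1,\ldots,x_L;q)=\sum_{n\geq1}\sum_{\m\in\Z^L}\cD_\nu(\m;n)x^\m q^n.
\]
The closest analogue of Andrews' setting is the rectangle $\nu=((k-1)^r)$, in which all $r$ components are $k$-marked and $L=r+k-1$. Here marking replaces characters of $\mathrm{Sp}(2r)$ by characters of $\mathrm{Sp}(2L)$, with the same multiplicities.

\begin{thm}\label{char}
For $\nu=((k-1)^r)$,
\begin{equation}\label{char-e}
R_\nu(x_1,\ldots,x_L;q)=\sum_{n\geq1}q^n\sum_{\lambda\in\cP_r,\ \lambda\supseteq\nu}c_\lambda(n)\,\spc_{\lambda-\nu}(x_1,\ldots,x_L),
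\end{equation}
where $\lambda-\nu$ is padded with zeros to length $L$.
\end{thm}

\pf The diagram $\lambda/\nu$ is a translate of that of $\lambda-\nu$, and $e_i(\nu)=L+1-i$. So $\Tab(\lambda/\nu)$ is the set $\Tab((\lambda-\nu)/0)$ formed with $L$ in place of $r$. Now apply Theorem \ref{main} and \eqref{king}.\qed

For example, let $r=k=2$ and $n=10$. The shapes $\lambda\supseteq(1,1)$ that occur are $(4,1)$, $(3,1)$, $(2,2)$ and $(1,1)$, each with $c_\lambda(10)=1$. Accordingly, the $92$ symbols of $10$ split as $56+21+14+1$, a sum of dimensions of irreducible representations of $\mathrm{Sp}(6)$.

\begin{core}\label{sym}
Let $\nu=((k-1)^r)$, and let $\varepsilon_1,\ldots,\varepsilon_L$ be the unit vectors of $\Z^L$.
\begin{itemize}
\item[{\rm(1)}] $\cD_\nu(\m;n)$ is invariant under permutations and sign changes of $m_1,\ldots,m_L$.
\item[{\rm(2)}] If $m_s\geq0$, then $\cD_\nu(\m;n)\geq\cD_\nu(\m+2\varepsilon_s;n)$. If $s\neq t$ and $m_s\geq m_t$, then $\cD_\nu(\m;n)\geq\cD_\nu(\m+\varepsilon_s-\varepsilon_t;n)$.
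\item[{\rm(3)}] The number of $\nu$-marked symbols of $n$ whose full rank $\sum_ss\,m_s$ is congruent to $a$ modulo $2L+1$ depends on $a$ only through $\gcd(a,2L+1)$.
\end{itemize}
\end{core}

\pf By Theorem \ref{char} and $c_\lambda(n)\geq0$, the numbers $\cD_\nu(\m;n)$ are the weight multiplicities of a finite-dimensional representation of $\mathrm{Sp}(2L)$. They are invariant under the Weyl group $W_L$, which is (1). For a root $\gamma$ with $\langle\m,\gamma\rangle\geq0$, restriction to the corresponding $\mathfrak{sl}_2$ shows that the multiplicity of $\m$ is at least that of $\m+\gamma$. This gives (2).

Two residues with the same greatest common divisor with $2L+1$ differ by a unit factor $u$. Multiplication by $u$ acts on the residues $\pm1,\ldots,\pm L$ as a signed permutation. Applying that signed permutation to $\m$ multiplies the full rank by $u$ modulo $2L+1$, so (3) follows from (1).\qed

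For $r=1$, the symmetry under permutations is \cite[Corollary 12]{Andrews}, and (3) is due to Keith \cite{Keith}. For $k=1$ and prime $2r+1$, part (3) appears in \cite{AOS}.

The case $r=1$ of the next identity is Andrews' partial fraction expansion \cite[Theorem 7]{Andrews}. We write $R_0$ for the series attached to $0\in\cP_r$, and $x_S=(x_i)_{i\in S}$.

\begin{thm}\label{partial}
For $\nu=((k-1)^r)$,
\[
R_\nu(x_1,\ldots,x_L;q)=\sum_{\substack{S\subseteq\{1,\ldots,L\}\\|S|=r}}\frac{R_0(x_S;q)}{\prod_{i\in S,\,j\notin S}(x_i-x_j)\bigl(1-\frac1{x_ix_j}\bigr)}.
\]
\end{thm}

\pf Put $y_i=x_i+x_i^{-1}$, so that $y_i-y_j=(x_i-x_j)(1-x_i^{-1}x_j^{-1})$. The function $\chi_d(x)=(x^{d+1}-x^{-d-1})/(x-x^{-1})$ is a monic polynomial of degree $d$ in $x+x^{-1}$. Hence \eqref{king} can be written as
\[
\spc_\lambda(x_1,\ldots,x_r)=\frac{\det(\chi_{\lambda_i+r-i}(x_j))}{\prod_{i<j}(y_i-y_j)}.
\]
For $\lambda\in\cP_r$, form the $L\times L$ determinant with rows $(\chi_d(x_j))_{j\leq L}$, where $d$ runs through
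\[
\lambda_1+r-1,\ \lambda_2+r-2,\ \ldots,\ \lambda_r,\ k-2,\ k-3,\ \ldots,\ 0,
\]
and divide it by $\prod_{i<j\leq L}(y_i-y_j)$. If $\lambda_r\geq k-1$, the quotient is $\spc_{\lambda-\nu}(x_1,\ldots,x_L)$. Otherwise two rows coincide and the quotient is $0$.

The maximal minors of the last $k-1$ rows are Vandermonde determinants in the $y_j$. So Laplace expansion along the first $r$ rows shows that the same quotient equals
\[
\sum_{|S|=r}\frac{\spc_\lambda(x_S)}{\prod_{i\in S,\,j\notin S}(y_i-y_j)}.
\]
Multiply by $c_\lambda(n)q^n$, sum over $\lambda$ and $n$, and use \eqref{char-e} for $\nu$ and for $0$.\qed

Andrews' reason for marking was that the number of $(k+1)$-marked symbols of $n$ equals the moment $\sum_m\binom{m+k-1}{2k}N(m;n)$ \cite[Corollary 13]{Andrews}. This persists for every shape $\nu$, with a determinant in place of the binomial coefficient. Put $P_p(m)=\binom{m+p-1}{2p}$ for $p\geq0$, and $P_p(m)=0$ for $p<0$.

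\begin{thm}\label{moment}
For every $\nu\in\cP_r$, the number of $\nu$-marked Durfee symbols of $n$ is
\begin{equation}\label{moment-e}
\sum_{\m\in\Z^r}\det\bigl(P_{\nu_i-i+j}(m_j)\bigr)_{1\leq i,j\leq r}\,N_r(\m;n).
\end{equation}
\end{thm}

\pf Fix $D$ and put $v_j=q^j/(1-q^j)^2$ for $1\leq j\leq D$. The number of vectors of $\eta^i$ that admit free entries $j$ is one more than the number of its markers equal to $j$. Summing over the tableaux of markers, we find that the $\nu$-marked symbols with subscript $D$ have generating function
\begin{equation}\label{schur}
q^{D^2}(q;q)_D^{-2r}\,s_\nu(v_1,\ldots,v_D),
\end{equation}
where $s_\nu$ is the Schur polynomial.

Let $z=x+x^{-1}-2$. Since $(1-xq^j)(1-q^j/x)=(1-q^j)^2(1-zv_j)$, we have
\[
\frac1{(xq;q)_D(q/x;q)_D}=(q;q)_D^{-2}\sum_{l\geq0}h_l(v_1,\ldots,v_D)z^l,
\]
where $h_l$ is the complete symmetric polynomial. Let $\Lambda_p$ be the linear functional $x^m\mapsto P_p(m)$. As $z^l=x^{-l}(x-1)^{2l}$, the value $\Lambda_p(z^l)$ is the $2l$th difference of $P_p$ at $-l$. This is $0$ for $l>p$ and $\binom{p-l-1}{2p-2l}$ for $l\leq p$. So it equals $1$ if $l=p$ and $0$ otherwise, and $\Lambda_p$ sends the series above to $(q;q)_D^{-2}h_p(v_1,\ldots,v_D)$.

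Column $j$ of the determinant in \eqref{moment-e} involves only $m_j$, and for fixed $D$ the $r$ components of an unmarked symbol are independent. The subscript $D$ therefore contributes
\[
q^{D^2}(q;q)_D^{-2r}\det\bigl(h_{\nu_i-i+j}(v_1,\ldots,v_D)\bigr)
\]
to the generating function of \eqref{moment-e}. By the Jacobi--Trudi identity, this equals \eqref{schur}.\qed

\section{$\nu$-marked odd Durfee symbols}

Andrews \cite{Andrews} also defined $k$-marked odd Durfee symbols, and Ji \cite{Ji} proved the analogue of Theorem \ref{ji} for them. They are the case $r=1$ of the following objects.

\begin{defi}
A $\nu$-marked odd Durfee symbol with subscript $D\geq0$ is obtained from a $\nu$-marked Durfee symbol with subscript $D+1$ by replacing every entry $j$ with $2j-1$. Its ranks are those of the original symbol. It is a symbol of $n$ if $2D^2+2D+1$ plus the sum of its entries equals $n$.
\end{defi}

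Let $\cD^0_\nu(\m;n)$ count these symbols of $n$ with ranks $\m$, and let $N_r^0(\m;n)$ be the case $\nu=0\in\cP_r$.

\begin{thm}\label{odd}
For all $r\geq1$, $\nu\in\cP_r$ and $\m\in\Z^L$,
\[
\cD^0_\nu(\m;n)=\sum_{\lambda\in\cP_r}K_{\lambda/\nu}(\m)\sum_{w\in W_r}\det(w)\,N^0_r(\lambda+\delta-w\delta;n),
\]
and each inner sum is nonnegative. Theorems \ref{refine}, \ref{char}, \ref{partial} and \ref{moment} and Corollary \ref{sym} also hold for odd symbols, with $N_r^0$ in place of $N_r$ and $N_1^0$ in place of $N$.
\end{thm}

\pf For the identity and the nonnegativity, sum \eqref{main-mu} and \eqref{c-mu} over all $D\geq0$ and all $\mu=(\mu_1,\ldots,\mu_{D+1})$ with $2D^2+2D+1+\sum_j(2j-1)\mu_j=n$. Theorem \ref{refine} was proved one content at a time, so the same summation applies to it. The proofs of Theorems \ref{char} and \ref{partial} and of Corollary \ref{sym} use nothing about the symbols beyond the main identity and the nonnegativity of its coefficients. In the proof of Theorem \ref{moment}, replace $q,q^2,\ldots,q^D$ by $q,q^3,\ldots,q^{2D+1}$, and $q^{D^2}$ by $q^{2D^2+2D+1}$.\qed

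\begin{thebibliography}{99}
\small

\bibitem{AOS} C. Alfes, K. Ono and A. Swaminathan, Beyond mock modularity: elliptic corrections for higher Dyson ranks, arXiv:2607.13159.

\bibitem{Andrews} G. E. Andrews, Partitions, Durfee symbols, and the Atkin--Garvan moments of ranks, Invent. Math. 169 (2007), 37--73.

\bibitem{BenderKnuth} E. A. Bender and D. E. Knuth, Enumeration of plane partitions, J. Combin. Theory Ser. A 13 (1972), 40--54.

\bibitem{Berele} A. Berele, A Schensted-type correspondence for the symplectic group, J. Combin. Theory Ser. A 43 (1986), 320--328.

\bibitem{BK} C. Boulet and K. Kur\c{s}ung\"oz, Symmetry of $k$-marked Durfee symbols, Int. J. Number Theory 7 (2011), 215--230.

\bibitem{BLO} K. Bringmann, J. Lovejoy and R. Osburn, Automorphic properties of generating functions for generalized rank moments and Durfee symbols, Int. Math. Res. Not. (2010), 238--260.

\bibitem{CM} S. H. Chan and R. Mao, Inequalities for ranks of partitions and the first moment of ranks and cranks of partitions, Adv. Math. 258 (2014), 414--437.

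\bibitem{CJS1} W. Y. C. Chen, K. Q. Ji and E. Y. Y. Shen, On the positive moments of ranks of partitions, Electron. J. Combin. 21(1) (2014), \#P1.29.

\bibitem{CJS2} W. Y. C. Chen, K. Q. Ji and E. Y. Y. Shen, $k$-marked Dyson symbols and congruences for moments of cranks, arXiv:1312.2080.

\bibitem{Dyson} F. J. Dyson, Some guesses in the theory of partitions, Eureka 8 (1944), 10--15.

\bibitem{Fomin} S. Fomin, Schur operators and Knuth correspondences, J. Combin. Theory Ser. A 72 (1995), 277--292.

\bibitem{FH} W. Fulton and J. Harris, Representation Theory: A First Course, Springer, 1991.

\bibitem{Ji} K. Q. Ji, The combinatorics of $k$-marked Durfee symbols, Trans. Amer. Math. Soc. 363 (2011), 987--1005; arXiv:0806.2599.

\bibitem{Keith} W. J. Keith, Distribution of the full rank in residue classes for odd moduli, arXiv:0905.3761.

\bibitem{King} R. C. King, Weight multiplicities for the classical groups, in: Group Theoretical Methods in Physics, Lecture Notes in Phys. 50, Springer, 1976, 490--499.

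\bibitem{KM} M. Kobayashi and T. Matsumura, RSK correspondence for King tableaux with Berele insertion, arXiv:2506.06951.

\bibitem{Kur} K. Kur\c{s}ung\"oz, Counting $k$-marked Durfee symbols, Electron. J. Combin. 18(1) (2011), \#P41.

\bibitem{Lee} S. J. Lee, Crystal structure on King tableaux and semistandard oscillating tableaux, arXiv:1910.04459.

\bibitem{Pak} I. Pak, Hook length formula and geometric combinatorics, S\'em. Lothar. Combin. 46 (2001), Art. B46f.

\bibitem{RT} T. Roby and I. Terada, A two-dimensional pictorial presentation of Berele's insertion algorithm for symplectic tableaux, arXiv:math/0407046.

\bibitem{Sundaram} S. Sundaram, The Cauchy identity for $Sp(2n)$, J. Combin. Theory Ser. A 53 (1990), 209--238.

\end{thebibliography}

\end{document}
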